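\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmks}[prop]{Remarks}
\newtheorem{example}[prop]{Example}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\tM}{\widetilde M}
\newcommand{\tL}{\widetilde\Lambda}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\title{Transitivity and Conjugate Points for Anosov Thermostats:\\
a Maslov Index Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

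\begin{document}
\maketitle

\begin{abstract}
A Gaussian thermostat describes a particle that moves at constant speed
on a closed Riemannian manifold under an external field. Its flow
generally preserves no volume, and Dairbekov and Paternain asked whether,
in dimension $n\ge3$, such a flow must be transitive when it is Anosov.
We prove that it must whenever the field is locally a gradient. No
assumption is made on the curvature, the topology, or the strength of the
field. For these fields the Anosov property is shown to be equivalent to
the absence of bounded Jacobi fields. It implies that the weak invariant
bundles are transversal to the vertical, that there are no conjugate
points, and that each nontrivial free homotopy class contains exactly one
closed trajectory. For fields without local potentials we prove that
transversality implies transitivity. An example shows that Axiom~A cannot
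replace the Anosov hypothesis.
\end{abstract}

\section{Introduction}

This paper concerns the recurrence of uniformly hyperbolic Gaussian
thermostats. Given a smooth vector field $E$ on a closed connected
Riemannian manifold $(M,g)$ of dimension $n$, the unit speed solutions of
\begin{equation}\label{therm}
\frac{D\dot c}{dt}=E(c)-\langle E(c),\dot c\rangle\,\dot c
\end{equation}
define a flow $\phi$ on the unit tangent bundle $SM$. Let $\theta$ be the
$1$-form dual to $E$. The field is called {\em locally potential} if
$d\theta=0$. When $\theta=df$ is exact, $\phi$ is a time change of the
geodesic flow of $e^{2f}g$. When $\theta$ is closed but not exact, as for
an electromotive force, the system is out of equilibrium: if it is Anosov,
it preserves no smooth volume \cite{DP2}. Our aim is to prove that
{\em every Anosov thermostat with a locally potential field is transitive
and has no conjugate points}.

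Thermostats are standard models in nonequilibrium statistical mechanics,
where the chaotic hypothesis of G.~Gallavotti and E.~G.~D.~Cohen \cite{GC}
treats them as transitive Anosov systems. Transitivity matters there
because the fluctuation theorem \cite{GC,Ge} compares the attractor with
its image under time reversal. It is not a formal consequence of
hyperbolicity, as the examples of J.~Franks and R.~Williams \cite{FW}
show. Accordingly, N.~S.~Dairbekov and G.~P.~Paternain
\cite[Section~5]{DP2} posed two problems for an Anosov Gaussian thermostat
in dimension $n\ge3$:
\begin{enumerate}
\item[(Q1)] Is the flow transitive?
\item[(Q2)] Are its weak stable and unstable bundles transversal to the
fibers of $SM$?
\end{enumerate}
The second question reappears in connection with the X-ray transform in
\cite{JP}, and for more general flows in \cite{MT}.

For surfaces both answers are affirmative. They rest on the classification
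by \'E.~Ghys \cite{Gh} of Anosov flows on circle bundles; see \cite{DP1}.
For $n\ge3$, structural stability disposes of weak fields over an Anosov
metric. Beyond this, it is recorded in \cite{DP2} that transversality
implies transitivity provided $M$ also carries an Anosov geodesic flow. It
is pointed out there, too, that for closed $\theta$ the weak bundles are
Lagrangian \cite{WL}, so that Maslov index arguments lead to
transversality. Those arguments, however, depend on recurrence.

To see the difficulty, recall W.~Klingenberg's theorem \cite{Kl} that an
Anosov geodesic flow has no conjugate points. In R.~Ma\~n\'e's proof
\cite{Ma2}, orbits always cross the set where the stable bundle meets the
vertical in the same direction, and recurrence, supplied by the invariant
volume, shows that they cannot cross it at all. For a thermostat this
reasoning reaches only the nonwandering set. Thus transversality seems to
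require transitivity, and transitivity to require transversality. We break
the circle by turning the Maslov index into an integer-step Lyapunov
function on $SM$. On the attracting set where this function is largest,
the unstable leaves are graphs over the universal cover of $M$. This forces
$\pi_1(M)$ to be hyperbolic, and forces the attracting set to contain
trajectories in all asymptotic directions. Comparing two of them that run
in opposite directions shows that the attracting set meets its own time
reversal. The Lyapunov function must then be constant.

Section~2 derives the Jacobi equation and collects the standard results
that are needed. Section~3 treats this equation as a family of
nonautonomous linear systems, gives a criterion for its exponential
dichotomy, and constructs the Lyapunov function. Section~4 studies the
large-scale geometry of unstable leaves that are transversal to the
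fibers; the field is arbitrary there. The two questions are taken up in
Section~5, which ends with an example.

The results may be summarized as follows. The principal one is
Theorem~\ref{main}. It answers (Q1) and (Q2) affirmatively for all locally
potential fields, and it characterizes the Anosov property by the absence
of bounded Jacobi fields. Criteria of this last kind go back to
P.~Eberlein \cite{Eb} and Ma\~n\'e \cite{Ma1}; here neither recurrence nor
the absence of conjugate points is assumed. Theorem~\ref{general} shows
that, for an arbitrary field, transversality implies transitivity with no
hypothesis on $M$. We do not decide (Q1) or (Q2) when $d\theta\ne0$. Two
ingredients have close antecedents. The use of reversibility to cancel the
Maslov class appears, for surfaces, in work of J.~Echevarr\'{\i}a Cuesta
and J.~Marshall Reber \cite{EM}, who exclude conjugate points from the
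nonwandering set of a reversible projectively Anosov thermostat. The
Gromov hyperbolicity of weak unstable leaves is known (see C.~Butler
\cite{Bu}), and we include a short proof of the case that we use.

\section{Notation and Preliminaries}

We assume throughout that $n\ge3$, and put $d=n-1$. The footpoint
projection is $\pi:SM\to M$, the generator of $\phi$ is $F$, and the curves
$c_v(t)=\pi\phi_tv$ are called {\em trajectories}. For a unit vector $v$,
the superscript $\perp$ denotes orthogonal projection onto the hyperplane
$v^\perp$. The universal cover of $M$ is $\tM$, its deck group is $\Gamma$,
and lifted objects keep their names. The letters $C\ge1$ and $\lambda>0$
denote constants whose values may change.

A tangent vector to $SM$ at $v$ has a horizontal part $Y$ and a vertical
part $Z\in v^\perp$. Since $F=(v,E^\perp)$, the vector can be written
uniquely as $aF+(J,P)$ with $a\in\bbR$ and
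\[
(J,P)\in Q_v:=v^\perp\oplus v^\perp .
\]
For a normal field along a trajectory, let a prime denote the normal part
of the covariant derivative. Differentiating \eqref{therm} along a family
of trajectories, and writing $v=\dot c$, gives
\[
\frac{DY}{dt}=Z,\qquad Z'=(\nabla_YE)^\perp-\theta(v)Z-R(Y,v)v .
\]
Substitute $Y=av+J$ and $Z=aE^\perp+P$, and use
$(E^\perp)'=(\nabla_vE)^\perp-\theta(v)E^\perp$. The result is
$\dot a=\theta(J)$, $P=J'$, and the {\em Jacobi equation} (cf.~\cite{Wo})
\begin{equation}\label{jacobi}
J''+\theta(v)J'+KJ=0,\qquad
KJ:=R(J,v)v-(\nabla_JE)^\perp+\theta(J)E^\perp .
\end{equation}
Note that $\langle KJ_1,J_2\rangle-\langle J_1,KJ_2\rangle
=-d\theta(J_1,J_2)$. In particular, $K$ is symmetric for a locally
potential field. Solutions of \eqref{jacobi} are called {\em Jacobi
fields}. Such a field is {\em bounded} if $|J|+|J'|$ is bounded on $\bbR$.
The thermostat has {\em no conjugate points} if no nonzero Jacobi field
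vanishes twice.

Let $\Phi_t(v):Q_v\to Q_{\phi_tv}$ be the solution operator
$(J(0),J'(0))\mapsto(J(t),J'(t))$, let $V_v=\{0\}\oplus v^\perp$, and set
\[
\kappa_t(v)=\exp\Big(-\int_0^t\theta(\phi_\tau v)\,d\tau\Big).
\]
By Liouville's formula, the Jacobian of $\phi_t$ with respect to the
Liouville measure is $\kappa_t^{\,d}$. The flow is reversible:
$\phi_{-t}(-v)=-\phi_tv$. With $\iota(J,P)=(J,-P)$, this gives
\begin{equation}\label{flip}
\iota\,\Phi_t(v)=\Phi_{-t}(-v)\,\iota .
\end{equation}

\begin{defn}
The thermostat is {\em Anosov} if there is a continuous invariant splitting
$T(SM)=\bbR F\oplus\calE^s\oplus\calE^u$ such that
$\|d\phi_t|_{\calE^s}\|\le Ce^{-\lambda t}$ and
$\|d\phi_{-t}|_{\calE^u}\|\le Ce^{-\lambda t}$ for $t\ge0$. The Jacobi
equation has an {\em exponential dichotomy} if there is a continuous
invariant splitting $Q=L^s\oplus L^u$ on which $\Phi$ satisfies the same
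estimates.
\end{defn}

\begin{rmks}\label{anosov}
\begin{enumerate}
\item[(a)] The two properties are equivalent. In one direction, $L^s$ and
$L^u$ are the projections of $\calE^s$ and $\calE^u$ along $F$. In the
other, $\calE^s$ consists of the vectors $aF+\zeta$ with $\zeta\in L^s$ and
$a=-\int_0^\infty\theta(J)\,dt$, where $J$ is the Jacobi field with initial
data $\zeta$; the bundle $\calE^u$ is obtained similarly.
\item[(b)] By \eqref{flip}, $\iota L^s(v)=L^u(-v)$. As $SM$ is connected,
both bundles have rank $d$.
\item[(c)] The weak bundle $\bbR F\oplus\calE^u$ is transversal to the fiber
at $v$ if and only if $L^u(v)\cap V_v=\{0\}$, and likewise for $\calE^s$.
We say that {\em transversality holds} if this is so for both bundles at
every $v$.
\item[(d)] The following facts about Anosov flows are standard; see
\cite{BR,FH}. The strong unstable manifold of a point is a smoothly
immersed copy of $\bbR^d$, complete in the induced metric; the union of its
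images under the flow is the weak unstable leaf. If $v$ and $w$ are
sufficiently close, then the local strong stable manifold of $v$ meets the
local weak unstable leaf of $w$. Finally, at least one basic set is an
attractor. It is compact and invariant, has a dense orbit, and contains the
strong unstable manifold of each of its points.
\end{enumerate}
\end{rmks}

Without assuming hyperbolicity, let $\calS(v)$ and $\calU(v)$ be the spaces
of those $\zeta\in Q_v$ for which $\Phi_t(v)\zeta$ is bounded for $t\ge0$
and for $t\le0$, respectively. The following theorem of R.~J.~Sacker and
G.~R.~Sell \cite{SS1,SS2} holds for any linear flow on a vector bundle with
compact base.

\begin{thm}\label{SS}
Suppose $\calS(v)\cap\calU(v)=\{0\}$ for all $v$. Then $\calS$ and $\calU$
are closed invariant subsets of $Q$, and
$\|\Phi_t|_{\calS}\|\le Ce^{-\lambda t}$,
$\|\Phi_{-t}|_{\calU}\|\le Ce^{-\lambda t}$ for $t\ge0$. Moreover,
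$\dim\calU(w)\ge2d-\dim\calS(v)$ for every $w$ in the $\omega$-limit set
of $v$.
\end{thm}

A unit speed curve $c$ in $\tM$ will be called a {\em $C$-quasigeodesic} if
$\dist(c(t),c(t'))\ge|t-t'|/C$ for all $t$ and $t'$. We need some basic
facts about such curves, for which we refer to \cite[Chapter~III.H]{BH} and
\cite{GH}.

\begin{rmks}\label{gromov}
Suppose $\Gamma$ is word hyperbolic, so that $\tM$ is compactified by the
ideal boundary $\partial\Gamma$. Fix $o\in\tM$.
\begin{enumerate}
\item[(a)] A quasigeodesic $c:\bbR\to\tM$ has distinct endpoints
$c(\pm\infty)\in\partial\Gamma$. Quasigeodesic rays with the same endpoint
are at finite Hausdorff distance.
\item[(b)] If $C$-quasigeodesics $c_j:\bbR\to\tM$ converge locally
uniformly to $c$, and $t_j\to\pm\infty$ in $[-\infty,\infty]$, then
$c_j(t_j)\to c(\pm\infty)$.
\item[(c)] If two sequences $x_j$ and $y_j$ in $\tM\cup\partial\Gamma$ have
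distinct limits, then $C$-quasigeodesics joining $x_j$ to $y_j$ all meet one
compact subset of $\tM$.
\item[(d)] An element $\gamma$ of infinite order has two distinct fixed
points $\gamma^\pm=\lim_{j\to\infty}\gamma^{\pm j}o$. Every quasigeodesic
ray ending at $\gamma^+$ is at finite Hausdorff distance from
$\{\gamma^jo:j\ge0\}$.
\item[(e)] If $\Gamma$ is torsion free and not cyclic, then it is
nonabelian, and $\partial\Gamma$ has no nonempty proper closed invariant
subset.
\end{enumerate}
\end{rmks}

\section{Dichotomy and the Maslov Function}

In this section $d\theta=0$. We give $Q_v$ the symplectic form
\[
\Omega\big((J_1,P_1),(J_2,P_2)\big)
=\langle P_1,J_2\rangle-\langle J_1,P_2\rangle .
\]
Since $K$ is symmetric, \eqref{jacobi} implies
$\Omega(\Phi_t\zeta_1,\Phi_t\zeta_2)=\kappa_t\,\Omega(\zeta_1,\zeta_2)$.
Hence $\kappa_t^{-1/2}\Phi_t$ is symplectic, and the singular values
$\sigma_1\ge\dots\ge\sigma_{2d}$ of $\Phi_t(v)$ satisfy
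\begin{equation}\label{pairing}
\sigma_d\,\sigma_{d+1}=\kappa_t(v).
\end{equation}
This is the pairing rule of C.~P.~Dettmann and G.~P.~Morriss \cite{DM}, in
the form given by M.~P.~Wojtkowski and C.~Liverani \cite{WL}.

\subsection{Bounded Jacobi fields}
For a general flow, the absence of bounded solutions gives a dichotomy only
over limit sets, and the rank of the dichotomy may differ from one limit
set to another. The pairing rule prevents this.

\begin{prop}\label{bounded}
If no trajectory carries a nonzero bounded Jacobi field, then the
thermostat is Anosov.
\end{prop}

\begin{proof}
Theorem~\ref{SS} applies. Since $\calS$ is closed, the set
$O=\{v:\dim\calS(v)<d\}$ is open. Let $v\in O$, and let $w$ lie in the
$\omega$-limit set of $v$. The space $\calU(w)$ has dimension at least
$d+1$, and $\Phi_t(w)$ expands each of its vectors by at least
$C^{-1}e^{\lambda t}$. Thus $\sigma_{d+1}\ge C^{-1}e^{\lambda t}$, and
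\eqref{pairing} gives $\kappa_t(w)\ge C^{-2}e^{2\lambda t}$.

Fix $T>0$ with $C^{-2}e^{2\lambda T}\ge3$. By continuity,
$\kappa_T(\phi_{jT}v)\ge2$ for all large $j$. Therefore
$\kappa_{jT}(v)\to\infty$ for each $v\in O$. On the other hand,
\[
\int_O\kappa_{jT}^{\,d}\;d\vol=\vol(\phi_{jT}O)\le\vol(SM).
\]
By Fatou's lemma $O$ has measure zero, so it is empty.

Hence $\dim\calS\ge d$ everywhere, and $\dim\calU\ge d$ by \eqref{flip}.
The two spaces intersect trivially, so both have dimension $d$. Being
closed and of constant dimension, $\calS$ and $\calU$ are continuous
subbundles. They form an exponential dichotomy, and
Remark~\ref{anosov}(a) applies.
\end{proof}

For the rest of the section the thermostat is assumed to be Anosov. The
next fact is noted in \cite{DP2}. We give a proof because it is needed at
wandering points as well.

\begin{lem}\label{lagr}
The spaces $L^s(v)$ and $L^u(v)$ are Lagrangian for every $v\in SM$.
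\end{lem}

\begin{proof}
Let $\mu_t=\|\Phi_t|_{L^s(v)}\|$. Take $t$ so large that $\mu_t\le1$ and
$|\Phi_t\eta|\ge|\eta|$ for all $\eta\in L^u(v)$. Then $\sigma_d\ge1$.
Choose a unit vector $\zeta\in L^s(v)$ with $|\Phi_t\zeta|=\mu_t$. The
angle between $L^s$ and $L^u$ is bounded below on $SM$, so for
$\eta\in L^u(v)$ and $b\in\bbR$,
\[
|\Phi_t(\eta+b\zeta)|\ge C^{-1}\big(|\Phi_t\eta|+|b|\mu_t\big)
\ge C^{-1}\mu_t\,|\eta+b\zeta| .
\]
This estimate holds on a space of dimension $d+1$. Consequently
$\sigma_{d+1}\ge\mu_t/C$, and $\kappa_t\ge\mu_t/C$ by \eqref{pairing}. For
unit vectors $\zeta_1,\zeta_2\in L^s(v)$ we obtain
\[
|\Omega(\zeta_1,\zeta_2)|\le\mu_t^2/\kappa_t\le C\mu_t\to0
\quad\text{as }t\to\infty .
\]
The assertion for $L^u$ follows from Remark~\ref{anosov}(b).
\end{proof}

\subsection{A Lyapunov function}
The failure of transversality at $v$ is measured by
\[
\nu(v)=\dim\big(L^s(v)\cap V_v\big)+\dim\big(L^u(v)\cap V_v\big).
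\]
We now construct a function on $SM$ that jumps by $\nu$ along the flow. The
construction uses V.~I.~Arnold's description \cite{Ar} of the Maslov index
by means of unitary matrices.

\begin{lem}\label{maslov}
There is a function $m:SM\to\frac12\bbZ$, taking finitely many values, such
that for every $v\in SM$:
\begin{enumerate}
\item $m(-v)=-m(v)-\nu(v)$;
\item $m(v)\le m(w)\le m(v)+\nu(v)$ for all $w$ in a neighborhood of $v$;
\item $m(\phi_tv)\ge m(v)+\nu(v)$ for all $t>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Write a Lagrangian subspace $L\subset Q_v$ as $\{(Ay,By):y\in\bbR^d\}$, with
linear maps $A,B:\bbR^d\to v^\perp$. Then $A^TB=B^TA$, and so
$(A\pm iB)^*(A\pm iB)=A^TA+B^TB>0$. It follows that
\[
W_L=(A+iB)(A-iB)^{-1}
\]
is a unitary operator on the complexification of $v^\perp$. It depends only
on $L$, it does so continuously, and $W_{\iota L}=W_L^{-1}$. Since
\begin{equation}\label{WI}
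W_L+I=2A(A-iB)^{-1},
\end{equation}
the eigenvalue $-1$ of $W_L$ has multiplicity $\dim(L\cap V_v)$.

Set $W(v)=W_{L^s(v)}\oplus W_{L^u(v)}$. The multiplicity of $-1$ for $W(v)$
is $\nu(v)$. By Remark~\ref{anosov}(b), the eigenvalues of $W(-v)$ are the
complex conjugates of those of $W(v)$.

Let $\ell$ be a loop in $SM$, and let $-\ell$ be its image under
$v\mapsto-v$. The winding numbers of $\det W$ along these two loops are
opposite. But the loops have the same projection to $M$, and the fibers of
$SM$ are simply connected because $d\ge2$. So the loops are freely
homotopic, and the winding number is zero. Hence $\det W=e^{i\Theta_0}$
for a continuous function $\Theta_0:SM\to\bbR$. The continuous function
$\Theta_0(v)+\Theta_0(-v)$ takes values in $2\pi\bbZ$, so it equals a
constant $2\pi k$. Then $\Theta=\Theta_0-\pi k$ is odd. Define
\begin{equation}\label{mdef}
m(v)=\frac1{2\pi}\Big(\sum_{j=1}^{2d}\alpha_j(v)-\Theta(v)\Big),
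\end{equation}
where $\alpha_j(v)\in[-\pi,\pi)$ are the arguments of the eigenvalues of
$W(v)$. This is a bounded function with values in $\frac12\bbZ$. Passing
from $v$ to $-v$ changes the sign of each argument, except for the $\nu(v)$
arguments equal to $-\pi$. This proves~(i).

Next fix $v$, and choose $\epsilon\in(0,1)$ so that $W(v)$ has no
eigenvalue other than $-1$ on the arc
$\{e^{i\alpha}:|\alpha-\pi|\le\epsilon\}$. If the arguments in
\eqref{mdef} are taken in $(-\pi-\epsilon,\pi-\epsilon)$ instead, the
resulting function is continuous near $v$. Being $\frac12\bbZ$-valued, it
equals $m(v)$ there. Thus, for $w$ near $v$,
\begin{equation}\label{mloc}
m(w)=m(v)+\#\{j:\pi-\epsilon<\alpha_j(w)<\pi\}.
\end{equation}
Exactly $\nu(v)$ eigenvalues of $W(w)$ lie on the arc, and (ii) follows.

For (iii), follow $L^s$ or $L^u$ along the orbit of $v$, in a normal
orthonormal frame whose members have zero prime derivative. By invariance
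we may take $A(t)$ to be a matrix solution of \eqref{jacobi}, with $B=A'$.
Denote the corresponding unitary matrix by $W_L(t)$. Suppose $W_L(0)z=-z$,
and put $y(t)=(A(t)-iB(t))^{-1}z$. At $t=0$ we have $Ay=0$, so $By=iz$ and
$A^Tz=-iA^TBy=-iB^TAy=0$. Differentiating \eqref{WI} gives
\[
\langle W_L'(0)z,z\rangle=2\langle By+Ay',z\rangle=2i|z|^2 .
\]
So the compression of $W_L'(0)$ to $\ker(W_L(0)+I)$ is $2iI$. By first order
perturbation theory for a semisimple eigenvalue
\cite[Theorem~II.5.4]{Ka}, the eigenvalues issuing from $-1$ have the form
$-1+2it+o(t)$. In view of \eqref{mloc}, for small $t>0$,
\[
m(\phi_{-t}v)=m(v),\qquad m(\phi_tv)=m(v)+\nu(v).
\]
As this holds at every point, $m$ is nondecreasing along orbits, and (iii)
follows.
\end{proof}

The sets produced by this function are of the following kind. The
definition makes sense for an Anosov thermostat with an arbitrary field.

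\begin{defn}
A nonempty compact invariant set $\Lambda\subset SM$ is {\em admissible} if
it contains the strong unstable manifold of each of its points, and
$L^u(v)\cap V_v=\{0\}$ for all $v\in\Lambda$. We write
$-\Lambda=\{-v:v\in\Lambda\}$.
\end{defn}

\begin{prop}\label{top}
If transversality fails, then there is an admissible set $\Lambda$ with
$\Lambda\cap(-\Lambda)=\emptyset$.
\end{prop}

\begin{proof}
Let $m^*=\max m$ and $\calT=\{v:m(v)=m^*\}$. Lemma~\ref{maslov}(iii) gives
\begin{equation}\label{mnu}
m+\nu\le m^*\quad\text{on }SM.
\end{equation}
In particular, $\nu=0$ on $\calT$. By Lemma~\ref{maslov}(ii), $\calT$ is
open, and $m+\nu\ge m^*$ on its closure. Hence
$\phi_t\overline{\calT}\subset\calT$ for all $t>0$, and
\[
\Lambda=\bigcap_{t\ge0}\phi_t\overline{\calT}
\]
is a nonempty compact invariant subset of $\calT$. Let $w$ lie on the strong
unstable manifold of a point of $\Lambda$. Then $\phi_{-t}w$ approaches
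$\Lambda$, so it belongs to $\calT$ for all large $t$. Thus $w\in\Lambda$,
and $\Lambda$ is admissible.

Suppose $\Lambda$ contains both $v$ and $-v$. Then $m^*=-m^*$ by
Lemma~\ref{maslov}(i), so $m^*=0$. For every $w\in SM$, \eqref{mnu} now
yields
\[
0\ge m(w)+\nu(w)=-m(-w)\ge0 .
\]
Therefore $m\equiv0$, and then $\nu\equiv0$. This says that transversality
holds, contrary to the hypothesis.
\end{proof}

\section{Unstable Leaves and the Ideal Boundary}

We now examine what a single admissible set implies about $M$. In this
section the thermostat is Anosov, but $\theta$ need not be closed. We fix an
admissible set $\Lambda$ and let $\tL$ be its preimage in $S\tM$. Constants
may depend on $\Lambda$, but not on the leaf under consideration.

\subsection{Leaves as graphs}
Let $N\subset S\tM$ be the strong unstable manifold of a point of $\tL$.
For $y\in TN$ put $|y|_t=|d\phi_t\,y|$, so that
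\begin{equation}\label{expand}
|y|_{t-s}\le Ce^{-\lambda s}|y|_t,\qquad t\in\bbR,\quad s\ge0 .
\end{equation}

\begin{lem}\label{graph}
The map $\Psi:\bbR\times N\to\tM$, $\Psi(t,w)=c_w(t)$, is a diffeomorphism,
and
\begin{equation}\label{bilip}
C^{-1}\big(|b|+|y|_t\big)\le|d\Psi_{(t,w)}(b,y)|\le C\big(|b|+|y|_t\big).
\end{equation}
\end{lem}

\begin{proof}
We have $d\Psi(b,y)=d\pi(bF+d\phi_t\,y)$, and $\phi_tw\in\tL$. Over the
compact set $\Lambda$, the map $d\pi$ is injective on the continuous bundle
$\bbR F\oplus\calE^u$. This gives \eqref{bilip}, and so $\Psi$ is a local
diffeomorphism.

Consider a curve of finite length for the metric $\Psi^*g$. By
\eqref{bilip}, its first component has finite variation. On a bounded range
of $t$ the norms $|\cdot|_t$ and $|\cdot|_0$ are uniformly equivalent, so
its second component has finite length in the complete manifold $N$. Hence
$\Psi^*g$ is complete. It follows that $\Psi$ is a covering map, and $\tM$
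is simply connected.
\end{proof}

Thus each weak unstable leaf in $\tL$ is the graph of a smooth unit vector
field $X$ on $\tM$, given by $X(\Psi(t,w))=\phi_tw$. We call $X$ a
{\em leaf field} of $\Lambda$. Its integral curves are the trajectories
$c_w$, $w\in N$. Since the graph is tangent to $\bbR F\oplus\calE^u$,
\begin{equation}\label{LuX}
L^u(X)=\{(J,\nabla_JX):J\perp X\}.
\end{equation}
By \eqref{bilip}, the first component of $\Psi^{-1}$ is a $C$-Lipschitz
function on $\tM$. Therefore $c_v$ is a $C$-quasigeodesic for every
$v\in\tL$.

\begin{lem}\label{hyp}
The manifold $\tM$ is diffeomorphic to $\bbR^n$. The group $\Gamma$ is word
hyperbolic, torsion free, and not cyclic.
\end{lem}

\begin{proof}
The first statement is contained in Lemma~\ref{graph}. So $M$ is a closed
aspherical manifold. Hence $\Gamma$ is torsion free and
$H_n(\Gamma;\bbZ/2)\ne0$, which excludes the trivial group and $\bbZ$.

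Let $s\mapsto\Psi(h(s),w(s))$ be a Lipschitz loop of length $\ell$, and let
$r<\min h$. By \eqref{expand} and \eqref{bilip}, the annulus
$(s,t)\mapsto\Psi(t,w(s))$, $r\le t\le h(s)$, has area at most
\[
C\int\!\!\int_{-\infty}^{h(s)}|\dot w(s)|_t\,dt\,ds
\le\frac{C^2}{\lambda}\int|\dot w(s)|_{h(s)}\,ds
\le\frac{C^3}{\lambda}\,\ell .
\]
The length of its lower boundary tends to zero as $r\to-\infty$. Since $M$
is compact, that boundary then spans a disk of arbitrarily small area. Thus
$\tM$ satisfies a linear isoperimetric inequality. The Dehn function of
$\Gamma$ is equivalent to the filling function of $\tM$ \cite{Br}, so it is
linear. This is one of the characterizations of word hyperbolicity
\cite[Chapter~III.$\Gamma$]{BH}.
\end{proof}

\subsection{Endpoints}
Remarks~\ref{gromov} are now available. They show that
$e^\pm(v)=c_v(\pm\infty)$ defines two continuous $\Gamma$-equivariant maps
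$e^\pm:\tL\to\partial\Gamma$.

\begin{prop}\label{ends}
\begin{enumerate}
\item All integral curves of a leaf field $X$ have the same initial point
$\xi(X)\in\partial\Gamma$.
\item With $N$ and $X$ as above, $e^+$ is a homeomorphism from $N$ onto
$\partial\Gamma\setminus\{\xi(X)\}$. In particular, $\partial\Gamma$ is
homeomorphic to the sphere $S^d$.
\item Every point of $\partial\Gamma$ is $\xi(X)$ for some leaf field $X$ of
$\Lambda$. Equivalently, $e^-(\tL\cap S_o\tM)=\partial\Gamma$ for every
$o\in\tM$.
\end{enumerate}
\end{prop}

\begin{proof}
Statement (i) holds because $\dist(c_{w_1}(t),c_{w_2}(t))\to0$ as
$t\to-\infty$, for $w_1,w_2\in N$. Write $\xi=\xi(X)$.

For (ii), suppose first that $e^+(w_1)=e^+(w_2)$. By
Remark~\ref{gromov}(a) there is a number $\ell$ such that each point
$c_{w_1}(t)$, $t\ge0$, can be joined to $c_{w_2}$ by a path of length at
most $\ell$. In the coordinates $\Psi$, the first component of this path is
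at least $t-C\ell$. For large $t$, \eqref{expand} and \eqref{bilip} show
that its second component has length at most
$C^2\ell e^{-\lambda(t-C\ell)}$ in $N$. That component joins $w_1$ to $w_2$.
Letting $t\to\infty$ gives $w_1=w_2$.

Next let $\eta\ne\xi$, and choose points $x_j=\Psi(t_j,w_j)$ converging to
$\eta$. The rays $c_{w_j}((-\infty,t_j])$ join $\xi$ to $x_j$. By
Remark~\ref{gromov}(c) they all meet one compact set. So the $w_j$ lie in a
compact subset of $N$, and the $t_j$ are bounded below. Along a subsequence
$w_j\to w$, and $t_j\to+\infty$ because $x_j$ leaves every compact set.
Remark~\ref{gromov}(b) gives $e^+(w)=\eta$.

Thus $e^+:N\to\partial\Gamma\setminus\{\xi\}$ is a continuous bijection. It
is proper, again by Remark~\ref{gromov}(c), so it is a homeomorphism. The
compact space $\partial\Gamma$ is therefore the one-point compactification
of $N\cong\bbR^d$.

Finally, every leaf meets the fiber $S_o\tM$, so (i) gives
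$e^-(\tL)=e^-(\tL\cap S_o\tM)$. The set on the left is $\Gamma$-invariant,
and the set on the right is compact and nonempty. Statement (iii) follows
from Remark~\ref{gromov}(e).
\end{proof}

\section{Transversality and Transitivity}

We return to the two questions of the Introduction. The first subsection
reduces (Q1) to (Q2) for all fields. The second answers both for locally
potential fields.

\subsection{The general case}
When transversality holds, $SM$ itself is admissible, and the results of
Section~4 apply to every trajectory.

\begin{thm}\label{general}
Let $\phi$ be an Anosov Gaussian thermostat, with an arbitrary field, on a
closed connected manifold $M$ of dimension $n\ge3$. If transversality
holds, then:
\begin{enumerate}
\item $\phi$ is transitive;
\item $\tM$ is diffeomorphic to $\bbR^n$, and $\pi_1(M)$ is word hyperbolic
with boundary $S^{n-1}$;
\item for any two distinct points $\xi,\eta\in\partial\Gamma$ there is
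exactly one trajectory in $\tM$ from $\xi$ to $\eta$;
\item no closed trajectory is contractible, and each nontrivial free
homotopy class of loops in $M$ contains exactly one closed trajectory.
\end{enumerate}
Here trajectories are counted up to a shift of the parameter, and closed
trajectories may be multiply covered.
\end{thm}

\begin{proof}
Statement (ii) follows from Lemma~\ref{hyp} and Proposition~\ref{ends},
applied to $SM$. Fix $o\in\tM$. We claim that
\begin{equation}\label{homeo}
e^-:S_o\tM\to\partial\Gamma\quad\text{is a homeomorphism.}
\end{equation}
Let $v,w\in S_o\tM$ be close, with $e^-(v)=e^-(w)$. By
Remark~\ref{anosov}(d), the strong stable manifold of $v$ meets the weak
unstable leaf of $w$ at some point $z$. Proposition~\ref{ends}(i) gives
$e^-(z)=e^-(w)=e^-(v)$. By reversibility, $-z$ and $-v$ lie on one strong
unstable manifold, and $e^+(-z)=e^+(-v)$. Hence $z=v$ by
Proposition~\ref{ends}(ii). Now $v$ and $w$ lie on the graph of one leaf
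field and have the same footpoint, so $v=w$.

The map in \eqref{homeo} is thus a locally injective continuous map between
two $d$-spheres. By invariance of domain it is a local homeomorphism, and by
compactness it is a covering. Since $d\ge2$, the claim follows.

Let $\Lambda$ be an attractor as in Remark~\ref{anosov}(d). It is
admissible. By Proposition~\ref{ends}(iii) and \eqref{homeo}, $\tL$ contains
$S_o\tM$. The point $o$ was arbitrary, so $\Lambda=SM$. This proves (i).

By \eqref{homeo}, the trajectories that start at $\xi$ are the integral
curves of a single leaf field. So (iii) follows from
Proposition~\ref{ends}(ii).

Every trajectory in $\tM$ is a quasigeodesic, so none is closed. Let
$\gamma\in\Gamma$, $\gamma\ne1$, and let $c$ be the trajectory from
$\gamma^-$ to $\gamma^+$. By uniqueness, $\gamma c(t)=c(t+T)$ for some $T$,
and $T>0$ because $\gamma^jc(0)\to\gamma^+$. Hence $c$ projects to a closed
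trajectory in the class of $\gamma$. Conversely, any closed trajectory in
this class has a lift that is translated forward by $\gamma$. That lift runs
from $\gamma^-$ to $\gamma^+$, so it is $c$. This proves (iv).
\end{proof}

\subsection{The locally potential case}
We can now state the main result.

\begin{thm}\label{main}
Let $M$ be a closed connected Riemannian manifold of dimension $n\ge3$, and
let $E$ be a locally potential field on $M$. The following conditions on
the thermostat \eqref{therm} are equivalent:
\begin{enumerate}
\item no trajectory carries a nonzero bounded Jacobi field;
\item the flow is Anosov;
\item the flow is a transitive Anosov flow without conjugate points, and its
weak stable and unstable bundles are everywhere transversal to the fibers
of $SM$.
\end{enumerate}
Under these conditions all conclusions of Theorem~\ref{general} hold.
\end{thm}

In view of Proposition~\ref{top}, what remains is to show that an
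admissible set always meets its time reversal. Suppose that the flow is
Anosov and that $\theta=df$ on $\tM$. The tool is the classical invariant
integral of a field of extremals.

\begin{lem}\label{calib}
For every leaf field $X$ of an admissible set there is a function
$u:\tM\to\bbR$ with $\nabla u=e^fX$.
\end{lem}

\begin{proof}
Let $\chi$ be the $1$-form dual to $X$, and let $J_1,J_2\perp X$. By
\eqref{LuX} and Lemma~\ref{lagr},
\[
d\chi(J_1,J_2)=\langle\nabla_{J_1}X,J_2\rangle
-\langle\nabla_{J_2}X,J_1\rangle=0 .
\]
Since $|X|=1$ and $\nabla_XX=E^\perp$, we also have
$d\chi(X,J_1)=\theta(J_1)$. These two identities say that
$d\chi=-\theta\wedge\chi$. So $e^f\chi$ is closed, and it is exact because
$\tM$ is simply connected.
\end{proof}

The weight $e^f$ is unbounded on $\tM$ unless $E$ has a global potential.
For this reason we compare two leaf fields along a direction in which $f$
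stays bounded.

\begin{prop}\label{meet}
Every admissible set $\Lambda$ intersects $-\Lambda$.
\end{prop}

\begin{proof}
Suppose not. By compactness there is $\delta>0$ such that
\begin{equation}\label{gap}
1+\langle v,w\rangle\ge\delta\quad
\text{whenever }v,w\in\tL\text{ and }\pi v=\pi w .
\end{equation}
By Lemma~\ref{hyp} and Remark~\ref{gromov}(e), $\Gamma$ contains a
commutator $\gamma\ne1$, and $\gamma$ has infinite order. The periods of
$\theta$ define a homomorphism $\Gamma\to\bbR$, which vanishes on $\gamma$.
Hence $f\circ\gamma=f$.

Use Proposition~\ref{ends} to choose leaf fields $X_1$ and $X_2$ of
$\Lambda$ with $\xi(X_1)=\gamma^-$ and $\xi(X_2)=\gamma^+$. Let $c_1$ be the
integral curve of $X_1$ with $c_1(+\infty)=\gamma^+$. Let $c_2$ be any
integral curve of $X_2$, so that $c_2(-\infty)=\gamma^+$. By
Remark~\ref{gromov}(d) there is $\rho>0$ such that the balls
$B_j=B(\gamma^jo,\rho)$, $j\ge0$, cover the two rays $c_1([0,\infty))$ and
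$c_2((-\infty,0])$, and each ball meets both rays. Choose $t_j,s_j\ge0$ with
\[
c_1(t_j)\in B_j,\qquad c_2(-s_j)\in B_j .
\]
Then $t_j\to\infty$. Since $f\circ\gamma=f$, there is a constant $k$ such
that $|f|\le k$ on every $B_j$.

Let $u_1$ and $u_2$ be the functions that Lemma~\ref{calib} attaches to
$X_1$ and $X_2$, and put $u=u_1+u_2$. On $B_j$ we have $|\nabla u|\le2e^k$,
so
\begin{equation}\label{upper}
u(c_1(t_j))-u(c_2(-s_j))\le4\rho e^k .
\end{equation}
On the other hand, \eqref{gap} shows that along each of the two rays
\[
\frac{d}{dt}\,u(c_i(t))=e^f\big(1+\langle X_1,X_2\rangle\big)
\ge\delta e^{-k}.
\]
Integrating over $[0,t_j]$ for $i=1$ and over $[-s_j,0]$ for $i=2$, we get
\[
u(c_1(t_j))-u(c_2(-s_j))\ge u(c_1(0))-u(c_2(0))+\delta e^{-k}(t_j+s_j).
\]
The right side tends to infinity, which contradicts \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{bounded} is the implication (i)$\Rightarrow$(ii). An
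equation with an exponential dichotomy has no nonzero bounded solution, so
(iii)$\Rightarrow$(i).

Assume (ii). Propositions~\ref{top} and~\ref{meet} together show that
transversality holds. Theorem~\ref{general} therefore applies, and the flow
is transitive.

It remains to exclude conjugate points. Along a given trajectory, represent
$L^u$ by a matrix solution $A(t)$ of \eqref{jacobi}, as in the proof of
Lemma~\ref{maslov}. The matrix $A(t)$ is invertible for all $t$ by
transversality, and $A^TA'$ is symmetric by Lemma~\ref{lagr}. Write a Jacobi
field as $J=Ay$. Multiplying \eqref{jacobi} by $A^T$ gives
\[
(A^TAy')'+\theta(v)A^TAy'=0 .
\]
Thus $y'=\kappa_t(A^TA)^{-1}z$ for a constant vector $z$. If
$J(t_1)=J(t_2)=0$ with $t_1<t_2$, then
\[
0=\langle y(t_2)-y(t_1),z\rangle
=\int_{t_1}^{t_2}\kappa_t\,\langle(A^TA)^{-1}z,z\rangle\,dt .
\]
Hence $z=0$, so $y$ is constant, and $J=0$. This proves (iii).
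\end{proof}

In particular, an Anosov thermostat with a locally potential field has a
single SRB measure, and its support is all of $SM$ \cite{BR}. For these
systems, transitivity need not be postulated separately in the chaotic
hypothesis.

\subsection{A counterexample}
The function $m$ was built from a splitting that is defined at wandering
points too. The following example shows that hyperbolicity of the
nonwandering set alone does not suffice. Homogeneous thermostats of this
kind are studied by G.~Tereszkiewicz and M.~P.~Wojtkowski \cite{TW}; the
example is included only to mark the limits of Theorem~\ref{main}.

\begin{example}
Let $M$ be the mapping torus of a hyperbolic automorphism of the $2$-torus
with positive eigenvalues. Give it the metric that lifts to
$e^{2z}dx^2+e^{-2z}dy^2+dz^2$ on $\bbR^3$, and let $E=\beta\,\partial_z$ with
$\beta>1$. Then $\theta=\beta\,dz$ is closed. Let $(p,q,r)$ be the
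components of the velocity in the orthonormal frame $e^{-z}\partial_x$,
$e^z\partial_y$, $\partial_z$. Equation \eqref{therm} becomes
\[
\dot p=-(\beta+1)rp,\qquad \dot q=-(\beta-1)rq,\qquad
\dot r=(\beta+1)p^2+(\beta-1)q^2 .
\]
So $r$ increases strictly along every orbit outside the invariant sets
$\Lambda_\pm=\{r=\pm1\}$. On $\Lambda_+$ the flow is a suspension of the
toral automorphism, and the two normal directions contract at the rates
$\beta\pm1$. Hence $\Lambda_+$ is a transitive hyperbolic attractor, and
$\Lambda_-=-\Lambda_+$ is a repeller. The flow satisfies Axiom~A, but it is
not transitive. It fails to be Anosov because the unstable bundle has rank
$1$ on $\Lambda_+$ and rank $3$ on $\Lambda_-$.\hfill$\diamondsuit$
\end{example}

\end{document}
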